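\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Peh{\mathcal{P}}
\def\Keh{\mathcal{K}}


\begin{document}

\title{The hexagonal conjecture for lattice tilings and\\ for spectral partitions with a short period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The hexagonal conjecture predicts that the regular honeycomb minimizes the largest first Dirichlet eigenvalue among planar partitions with a given number of cells per unit area. We prove it, with no assumption on the shape of the cells, for all partitions that are invariant under one translation of length at most $1.35$ times the spacing of the honeycomb, and for all doubly periodic partitions with one or two cells per period. In particular, an open set $\omega$ whose translates under a lattice of covolume $A$ are disjoint satisfies the sharp inequalities
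\[
A\,\lambda_1(\omega)\geq \lambda_1(H),\qquad A\,\lambda_2(\omega)\geq 2\lambda_1(H),
\]
where $H$ is the regular hexagon of unit area. Only the regular hexagon gives equality in the first one. The main tool is a sharp lower bound for the Dirichlet eigenvalues of every order of a set whose horizontal sections have bounded length. The conjecture for unrestricted partitions remains open.
\end{abstract}

\section{Introduction}

Let $\lambda_j(\omega)$ be the $j$-th Dirichlet eigenvalue of an open set $\omega\subset\R^2$. Let $H$ be the regular hexagon of unit area, and put $\lambda_H:=\lambda_1(H)\approx 18.590$. For a smooth bounded domain $D$, the \emph{hexagonal conjecture} states that
\begin{equation}\label{eq:conj}
\lim_{m\to\infty}\frac{|D|}{m}\,\inf\Big\{\max_{i}\lambda_1(\omega_i):\ \omega_1,\dots,\omega_m\subset D\text{ open and disjoint}\Big\}=\lambda_H .
\end{equation}
It is attributed to van den Berg, see \cite{BHV}. Caffarelli and Lin \cite{CL} formulated the stronger version in which the maximum is replaced by the average. Both are supported by computations \cite{BHV,BBO}. The Faber--Krahn inequality gives the lower bound $\pi j_{0,1}^2\approx 18.168$, so the problem is to measure exactly the cost of the fact that disks do not tile.

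The local theory of optimal spectral partitions is well developed. We refer to \cite{CL,CTV,HHT} for first eigenvalues, and to Ramos, Tavares and Terracini \cite{RTT} and Tavares and Zilio \cite{TZ} for costs involving higher eigenvalues. These results describe the interfaces of a minimizer but do not identify it. For the average, the limit exists and is independent of $D$ \cite{GL}, and the rate of convergence is known \cite{Cen}, but its value is not. The analogues of \eqref{eq:conj} for the perimeter and for the Cheeger constant are theorems of Hales \cite{Hales} and of Bucur and Fragal\`a \cite{BF}.

For the Dirichlet eigenvalue, the sharp results known to us require convex cells. Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} reduced that case to inequalities for polygons. The polygonal Faber--Krahn inequality has now been proved by Wang \cite{Wang} and Li \cite{Li}, and Li deduces the hexagonal bound for convex tilings. Convexity is a real restriction, because it forces every interface to be straight. Without it, the question seems to have been open even for tilings by the lattice translates of a single set. See \cite{CFN} for that problem with nonlocal perimeters.

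In this paper we allow arbitrary cells and assume instead one translational symmetry. We do not prove \eqref{eq:conj} in full.

\subsection*{Periodic partitions}
For a lattice $\Lambda\subset\R^2$, let $A(\Lambda)$ be its covolume and $\ell(\Lambda)$ the length of its shortest nonzero vector. For $m\geq1$ we define
\[
\Peh_m(\Lambda)=\big\{(\omega_1,\dots,\omega_m):\ \emptyset\neq\omega_i\subset\R^2\text{ open},\ \ \omega_i\cap(\omega_j+\gamma)=\emptyset\ \text{ if }\gamma\in\Lambda,\ (j,\gamma)\neq(i,0)\big\}.
\]
The cells need not be bounded, connected, regular or of equal area, and their translates need not fill the plane. They have finite measure, so their spectrum is discrete and is given by
\begin{equation}\label{eq:minmax}
\lambda_k(\omega)=\inf_{\substack{E\subset C_c^\infty(\omega)\\ \dim E=k}}\ \max_{u\in E\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2}.
\end{equation}
As in \cite{TZ}, we allow eigenvalues of any order. Given $k_1,\dots,k_m\in\N$, the cost of a partition is $\max_i\lambda_{k_i}(\omega_i)$. The cost in \eqref{eq:conj} is the case $k_1=\dots=k_m=1$.

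\subsection*{Main results}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a lattice, $(\omega_1,\dots,\omega_m)\in\Peh_m(\Lambda)$ and $k=k_1+\dots+k_m$. Consider the inequality
\begin{equation}\label{eq:main}
\max_{i}\lambda_{k_i}(\omega_i)\geq\frac{k\,\lambda_H}{A(\Lambda)} .
\end{equation}

\noindent\emph{Short period:}
\begin{itemize}
\item \eqref{eq:main} holds whenever
\begin{equation}\label{eq:short}
\ell(\Lambda)^2\leq\frac{4\pi^2}{\lambda_H}\,\frac{A(\Lambda)}{k};
\end{equation}
\item for every choice of $m$ and $k_1,\dots,k_m$, there is a lattice satisfying \eqref{eq:short} for which the regular honeycomb gives equality.
\end{itemize}

\noindent\emph{One or two cells:}
\begin{itemize}
\item if $k\leq2$, then \eqref{eq:main} holds for every lattice.
\end{itemize}

\noindent\emph{Rigidity:}
\begin{itemize}
\item if $k=1$ and equality holds, then $\Lambda$ is a hexagonal lattice and $\omega_1$ is a translate of its Voronoi cell, up to a set of measure zero.
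\end{itemize}
\end{theorem}

In the honeycomb with cells of area $A(\Lambda)/k$, adjacent centers are at distance $d$, where $d^2=2A(\Lambda)/(\sqrt3\,k)$. Condition \eqref{eq:short} reads $\ell(\Lambda)\leq1.356\ldots\,d$. It concerns one period only, so the partition may contain arbitrarily many different cells.

Very little of the geometry of the partition is used in the proof. For $\Omega\subset\R^2$, write $\Omega_y=\{x:(x,y)\in\Omega\}$ for the horizontal sections.

\begin{theorem}\label{thm:sections}
Let $\ell,L>0$, and let $\Omega\subset\R^2$ be a nonempty open set such that
\begin{equation}\label{eq:sections}
\sum_{n\in\Z}|\Omega_{y+nL}|\leq\ell\qquad\text{for a.e. }y\in\R .
\end{equation}
Then
\[
\lambda_k(\Omega)\geq\min\Big\{\frac{k\,\lambda_H}{\ell L},\ \frac{4\pi^2}{\ell^2}\Big\}\qquad\text{for every }k\geq1 .
\]
\end{theorem}

The proof of Theorem \ref{thm:sections} starts by cutting $\Omega$ into horizontal slabs. On each slab we symmetrize the positive and the negative part of a test function about two different vertical lines. This leads to an eigenvalue problem on a rectangle, with sign constraints on two of its sides, which depends only on the aspect ratio. The key step is that a minimizer of this problem produces a new lattice packing. We can then symmetrize that packing in another lattice direction. Under iteration the energy does not increase and the lattices tend to the hexagonal one, for which the constrained problem can be solved exactly.

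Two ingredients have classical models. The iteration is inspired by the proof of P\'olya and Szeg\H o that the equilateral triangle is optimal among triangles \cite{PS}. The passage from the slabs to all eigenvalues, by bracketing and repetition, is in the spirit of P\'olya's theorem on tiling domains \cite{Polya}.

\subsection*{Examples}
Consider a partition of the plane into bounded open cells which is invariant under the single translation $(\ell,0)$. Suppose that every cell satisfies $\lambda_1\leq\lambda$, where $\lambda\ell^2<4\pi^2$. By Theorem \ref{thm:sections}, a horizontal strip of height $L$ contains at most $\ell L\lambda/\lambda_H$ cells per period. So the partition has at most $\lambda/\lambda_H$ cells per unit area, which is the density of the honeycomb with the same eigenvalue. Nothing is assumed in the vertical direction.

For $m=1$, Theorem \ref{thm:main} gives the sharp Faber--Krahn and Krahn--Szeg\H o inequalities for lattice tiles of arbitrary shape:
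\[
|\omega|\,\lambda_1(\omega)\geq\lambda_H,\qquad |\omega|\,\lambda_2(\omega)\geq2\lambda_H .
\]
With $m=2$, the first inequality extends to every tiling made of the lattice translates of two congruent copies of $\omega$, for instance of $\omega$ and $-\omega$.

\subsection*{A remark about the hypotheses}
For higher eigenvalues the restrictions in the two theorems cannot be dropped. The unit square has $\lambda_3=5\pi^2<3\pi j_{0,1}^2\leq3\lambda_H$, so \eqref{eq:main} can fail for $k=3$ without \eqref{eq:short}. As $L\to\infty$, the rectangle $(0,\ell)\times(0,L)$ has $k\sim(\sqrt{3.3}+\sqrt{0.3})L/\ell$ eigenvalues below $4.3\pi^2/\ell^2$. Since $(\sqrt{3.3}+\sqrt{0.3})\pi j_{0,1}^2>4.3\pi^2$, the number $4\pi^2$ in Theorem \ref{thm:sections} cannot be replaced by $4.4\pi^2$.

\subsection*{Open problems}
When all $k_i$ equal $1$, removing \eqref{eq:short} would prove \eqref{eq:conj}. By the last remark, an argument that only counts the eigenvalues of $\bigcup_i\omega_i$ cannot do this. The first case left open is that of three cells per period on a general lattice. For $m\geq2$, our results also do not cover the average of the eigenvalues, even under \eqref{eq:short}.

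\section{The symmetrization argument: an auxiliary problem}

We first record the only numerical information on $\lambda_H$ used in the proofs. It comes from conformal transplantation \cite{PS}.

\begin{lemma}\label{lem:19}
We have $\lambda_H<19$. In particular $\lambda_H<2\pi^2$ and $\lambda_H^2<\frac{15}{4}\pi^4$.
\end{lemma}

\begin{proof}
A conformal map $f$ of the unit disk onto a regular hexagon is given by $f'(z)=(1-z^6)^{-1/3}=\sum_{n\geq0}c_nz^{6n}$. The mean of $|f'|^2$ on each circle $|z|=r$ is at least $1$. Transplanting the radial first eigenfunction of the disk therefore shows that this hexagon has $\lambda_1\leq j_{0,1}^2$. We have $c_0=1$, $c_1=1/3$, and
\[
\frac{c_{n+1}^2}{c_n^2}=\frac{(n+1/3)^2}{(n+1)^2}\leq\frac{n}{n+1}\qquad(n\geq1),
\]
so $c_n^2\leq1/(9n)$ for $n\geq1$. The area of the hexagon is thus $\pi\sum_n c_n^2/(6n+1)\leq\pi(1+\pi^2/324)$. Since $j_{0,1}<2.41$, we get $\lambda_H<18.9$.
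\end{proof}

We use two standard rearrangement inequalities, see \cite{Kawohl}. Let $I,J$ be bounded intervals.
\begin{itemize}
\item[(R1)] Let $0\leq u\in H^1(\R\times I)$, and let $u^*(\cdot,y)$ be the symmetric decreasing rearrangement of $u(\cdot,y)$. Then $u^*\in H^1(\R\times I)$ and $\int|\nabla u^*|^2\leq\int|\nabla u|^2$.
\item[(R2)] Let $u\in H^1(J\times I)$, and let $u^\#(\cdot,y)$ be the nonincreasing rearrangement of $u(\cdot,y)$ on $J$. Then $u^\#\in H^1(J\times I)$ and $\int|\nabla u^\#|^2\leq\int|\nabla u|^2$.
\end{itemize}
No boundary condition is needed in either statement. The estimate of the $x$-derivative is the one-dimensional P\'olya--Szeg\H o inequality. The estimate of the $y$-derivative follows by taking difference quotients, since rearrangement is a contraction in $L^2$.

For $s>0$ we set
\[
a=\frac{\sqrt s}{2},\qquad h=\frac1{\sqrt s},\qquad R_s=(0,a)\times(0,h),
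\]
and we introduce the closed convex cone
\[
\Keh_s=\Big\{W\in H^1(R_s):\ \int_{R_s}W=0,\quad W(0,\cdot)\geq0,\quad W(a,\cdot)\leq0\Big\}.
\]
The auxiliary problem is
\begin{equation}\label{eq:mu}
\mu(s)=\min_{W\in\Keh_s\setminus\{0\}}\frac{\int_{R_s}|\nabla W|^2}{\int_{R_s}W^2}.
\end{equation}
The minimum is attained, by Rellich's theorem. On rescaling to the unit square, the cone no longer depends on $s$ and the numerator becomes $\int(\frac4sW_x^2+sW_y^2)$. Hence $\mu$ is continuous. A function in $\Keh_s$ has a zero on almost every closed horizontal segment, so
\begin{equation}\label{eq:easy}
\mu(s)\geq\frac{\pi^2}{4a^2}=\frac{\pi^2}{s}.
\end{equation}

The next lemma explains the role of \eqref{eq:mu}.

\begin{lemma}\label{lem:slab}
Let $S=\R\times I$, where $I$ is an interval of length $t$, and let $\ell>0$. Suppose that $u\in H^1(S)$ satisfies $|\{x:u(x,y)\neq0\}|\leq\ell$ for a.e.\ $y\in I$, and that $\int_Su=0$. Then
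\[
\int_S|\nabla u|^2\geq\frac{\mu(\ell/t)}{\ell t}\int_Su^2 .
\]
\end{lemma}

\begin{proof}
After a dilation and a translation we have $\ell t=1$ and $I=(0,t)$. With $s=\ell/t$, this means $\ell=2a$ and $t=h$. Define on $R_s$
\[
W(x,y)=(u^+)^*(x,y)-(u^-)^*(a-x,y).
\]
Let $2a_\pm(y)$ be the measure of $\{u^\pm(\cdot,y)>0\}$, so that $a_+(y)+a_-(y)\leq a$. For a.e.\ $y$ both terms are continuous in $x$. The first vanishes for $x\geq a_+(y)$ and the second for $x\leq a-a_-(y)$. Hence they are never both nonzero, and $W(0,y)\geq0\geq W(a,y)$. Moreover, $R_s$ contains exactly one half of each symmetrized function. By equimeasurability and (R1),
\[
\int_{R_s}W=\frac12\int_Su=0,\qquad\int_{R_s}W^2=\frac12\int_Su^2,\qquad\int_{R_s}|\nabla W|^2\leq\frac12\int_S|\nabla u|^2 .
\]
Thus $W\in\Keh_s$, and the conclusion follows from \eqref{eq:mu}.
\end{proof}

A vector of $\Lambda$ is \emph{primitive} if it belongs to a basis of $\Lambda$. After a rotation, such a basis has the form $\gamma=(\ell,0)$, $\gamma'=(b,L)$, with $\ell L=A(\Lambda)$. Suppose that the $\Lambda$-translates of a measurable set $\Omega$ are disjoint up to null sets. Then, for a.e.\ $y$, so are the sets $\Omega_{y+nL}-nb+j\ell$ with $(n,j)\in\Z^2$. Their total measure in one period is at most $\ell$, that is,
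\begin{equation}\label{eq:pack}
\sum_{n\in\Z}|\Omega_{y+nL}|\leq\ell\qquad\text{for a.e. }y .
\end{equation}
We say that $v\in H^1(\R^2)\setminus\{0\}$ is a \emph{packing function} for $\Lambda$ if it has compact support and $v\cdot v(\cdot-\gamma)=0$ a.e.\ for every $\gamma\in\Lambda\setminus\{0\}$.

\begin{lemma}\label{lem:down}
Let $v$ be a packing function for a lattice of covolume $1$, and let $\gamma$ be a primitive vector of this lattice. Then $\int|\nabla v|^2\geq\mu(|\gamma|^2)\int v^2$.
\end{lemma}

\begin{proof}
Take $\gamma=(\ell,0)$ and $\gamma'=(b,L)$ as above, so that $L=1/\ell$, and let
\[
u=\sum_{n\in\Z}(-1)^nv(\cdot-n\gamma').
\]
Only finitely many terms are nonzero on a slab $S_\tau=\R\times(\tau,\tau+L)$. Since $u(\cdot+\gamma')=-u$, the continuous function $\tau\mapsto\int_{S_\tau}u$ takes opposite values at $0$ and $L$. Fix a $\tau$ at which it vanishes. By \eqref{eq:pack}, almost every section of $\{u\neq0\}$ has measure at most $\ell$. At almost every point at most one term of the sum is nonzero, and the slabs $S_\tau-n\gamma'$ tile the plane. Therefore
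\[
\int_{S_\tau}u^2=\int_{\R^2}v^2,\qquad\int_{S_\tau}|\nabla u|^2=\int_{\R^2}|\nabla v|^2 .
\]
Lemma \ref{lem:slab} gives the result.
\end{proof}

We now go in the opposite direction, from the rectangle to a packing. Call a function on $R_s$ \emph{odd} or \emph{even} according to its parity under the half-turn $(x,y)\mapsto(a-x,h-y)$. The Neumann eigenfunctions of $R_s$ and their eigenvalues are
\begin{equation}\label{eq:neumann}
e_{jn}=\cos\frac{j\pi x}{a}\,\cos\frac{n\pi y}{h},\qquad \nu_{jn}=\pi^2\Big(\frac{4j^2}{s}+n^2s\Big),\qquad j,n\geq0,
\end{equation}
and $e_{jn}$ has the parity of $j+n$.

\begin{proposition}\label{prop:up}
Assume that
\begin{equation}\label{eq:bad}
\mu(s)<\min\Big\{\lambda_H,\frac{4\pi^2}{s}\Big\}.
\end{equation}
Then the following holds.
\begin{enumerate}
\item[(a)] Every minimizer of \eqref{eq:mu} is odd.
\item[(b)] There is a minimizer $W$ which is nonincreasing in $x$ and in $y$.
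\item[(c)] The lattice generated by $(2a,0)$ and $(a,h)$, which has covolume $1$, has a packing function $v$ with $\int|\nabla v|^2=\mu(s)\int v^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu(s)$ and $q(W)=\int_{R_s}(|\nabla W|^2-\mu W^2)$.

\smallskip
(a) By \eqref{eq:easy}, \eqref{eq:bad} and Lemma \ref{lem:19}, we have $s>\pi^2/\lambda_H>1/2$. Consequently $\nu_{0n}\geq4\pi^2s>2\pi^2>\mu$ for $n\geq2$. Also $\nu_{jn}\geq4\pi^2/s>\mu$ for $j\geq1$. So $q$ is positive definite on the even functions of mean zero.

Split a minimizer $W$ into its odd and even parts $W_o$ and $W_e$. The function
\[
W_o(x,y)=\tfrac12\big(W(x,y)-W(a-x,h-y)\big)
\]
belongs to $\Keh_s$, so $q(W_o)\geq0$. The function $W_e$ has mean zero. From $0=q(W)=q(W_o)+q(W_e)$ we obtain $W_e=0$.

\smallskip
(b) Apply (R2) to a minimizer in the variable $x$. The new boundary values at height $y$ are $\max W(\cdot,y)\geq0$ and $\min W(\cdot,y)\leq0$, so we remain in $\Keh_s$.

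Next apply (R2) in the variable $y$. The map $x\mapsto W(x,\cdot)$ is continuous from $[0,a]$ to $L^2(0,h)$, and rearrangement is continuous on $L^2(0,h)$. Hence the new traces on the vertical sides are the rearrangements of the old ones, and have the same signs. Rearrangement preserves order, so the function is still nonincreasing in $x$. The result is a minimizer with the required properties. By (a), it is odd.

\smallskip
(c) Let $W$ be as in (b). The trace $\beta(y)=W(0,y)$ is nonnegative and nonincreasing. We claim that
\begin{equation}\label{eq:contact}
\delta:=\lim_{y\to h}\beta(y)=0 .
\end{equation}
Suppose that $\delta>0$. Then $W(0,\cdot)\geq\delta$, and $W(a,\cdot)\leq-\delta$ because $W$ is odd. Hence $W+\eps e_{10}\in\Keh_s$ for $|\eps|\leq\delta$. Differentiating $q(W+\eps e_{10})$ at $\eps=0$ gives
\[
\Big(\frac{4\pi^2}{s}-\mu\Big)\int_{R_s}We_{10}=0 .
\]
The first factor is positive by \eqref{eq:bad}. The second equals $\frac a\pi\int_{R_s}(-W_x)\sin(\pi x/a)$, which is positive because $W_x\leq0$ and $W_x\not\equiv0$. This contradiction proves \eqref{eq:contact}.

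Since $W(x,y)\leq\beta(y)$, it follows from \eqref{eq:contact} that $W^+$ has zero trace on $\{y=h\}$. It also has zero trace on $\{x=a\}$. Therefore
\[
v(x,y)=\begin{cases}W^+(|x|,|y|)&\text{if }(x,y)\in B:=(-a,a)\times(-h,h),\\ 0&\text{otherwise}\end{cases}
\]
belongs to $H^1(\R^2)$. The half-turn exchanges $W^+$ and $W^-$, so $v\neq0$ and its Rayleigh quotient is $\mu$.

The only nonzero lattice vectors $\gamma$ for which $B+\gamma$ meets $B$ are $(\pm a,\pm h)$. By the symmetries of $v$ it is enough to consider $\gamma=(a,h)$. In that case $B\cap(B+\gamma)=R_s$, and on this set
\[
v(x,y)\,v(x-a,y-h)=W^+(x,y)\,W^+(a-x,h-y)=W^+(x,y)\,W^-(x,y)=0 .
\]
So $v$ is a packing function.
\end{proof}

\section{The hexagonal limit: Proof of Theorems \ref{thm:main} and \ref{thm:sections}}

We first show that \eqref{eq:bad} never occurs. The two theorems then follow from Lemma \ref{lem:slab}.

\subsection{Sharp bound for the auxiliary problem}

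The hexagonal lattice of covolume $1$ corresponds to the value $s_*=2/\sqrt3$.

\begin{lemma}\label{lem:hex}
We have $\mu(s_*)\geq\lambda_H$.
\end{lemma}

\begin{proof}
Let $R=R_{s_*}$. Place $H$ with its center at the origin and its vertices at $(0,\pm2h/3)$ and $(\pm a,\pm h/3)$. The segment from $(0,2h/3)$ to $(a,h/3)$ is a common side of $H$ and $H'=H+(a,h)$. It divides $R$ into a quarter of $H$ and a quarter of $H'$. Let $\phi>0$ be a first eigenfunction of $H$, extended by zero, and define on $R$
\[
\Phi(x,y)=\phi(x,y)-\phi(x-a,y-h).
\]
The function $\phi$ has all the symmetries of $H$, and it belongs to $H^2(H)$ because $H$ is convex. Hence $\Phi$ is odd, and it is also the odd reflection of $\phi$ across the common side. In particular $\Phi\in H^2(R)$ and $-\Delta\Phi=\lambda_H\Phi$ in $R$.

The segments
\[
\Gamma_0=\{0\}\times(2h/3,h),\qquad\Gamma_a=\{a\}\times(0,h/3)
\]
lie on $\partial H'$ and $\partial H$, respectively. On both of them $\Phi=0$. The outer normal derivative satisfies $\partial_\nu\Phi\geq0$ on $\Gamma_0$ and $\partial_\nu\Phi\leq0$ on $\Gamma_a$. The rest of $\partial R$ lies on axes of symmetry of $H$ or $H'$, and there $\partial_\nu\Phi=0$. Let
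\[
Q(U,V)=\int_R(\nabla U\cdot\nabla V-\lambda_HUV),\qquad Q(U)=Q(U,U).
\]
Green's formula gives
\begin{equation}\label{eq:vi}
Q(\Phi)=0,\qquad Q(\Phi,W)=\int_{\Gamma_0\cup\Gamma_a}W\,\partial_\nu\Phi\geq0\quad\text{for all }W\in\Keh_{s_*}.
\end{equation}
By \eqref{eq:neumann}, every odd Neumann eigenfunction $e_{jn}$ other than $e_{01}$ has eigenvalue at least $4\pi^2/s_*>\lambda_H$. So $Q$ is positive definite on the odd functions orthogonal to $e_{01}$. Since $Q(\Phi)=0$, this implies $\int_R\Phi e_{01}\neq0$.

Suppose now that $\mu(s_*)<\lambda_H$. Then \eqref{eq:bad} holds, and Proposition \ref{prop:up}(a) provides an odd $W\in\Keh_{s_*}$ with $Q(W)<0$. The function $W(x,h-y)$ has the same properties, and its scalar product with $e_{01}$ has the opposite sign. We may therefore assume that
\[
\theta:=\frac{\int_RWe_{01}}{\int_R\Phi e_{01}}\geq0 .
\]
The function $W-\theta\Phi$ is odd and orthogonal to $e_{01}$. Using \eqref{eq:vi}, we find
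\[
Q(W)=Q(W-\theta\Phi)+2\theta\,Q(\Phi,W)\geq0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $s>0$ we have $\mu(s)\geq\min\{\lambda_H,4\pi^2/s\}$.
\end{proposition}

\begin{proof}
Suppose that $s$ satisfies \eqref{eq:bad}. Take the packing function of Proposition \ref{prop:up}(c), and apply Lemma \ref{lem:down} with the primitive vector $(a,h)$. This gives
\begin{equation}\label{eq:step}
\mu(T(s))\leq\mu(s),\qquad\text{where}\quad T(s):=a^2+h^2=\frac s4+\frac1s .
\end{equation}
We claim that $T(s)$ again satisfies \eqref{eq:bad}. By \eqref{eq:step}, it suffices to check that $\mu(s)T(s)<4\pi^2$.

\noindent\textbf{Case 1.} If $s\geq s_*$, then $T(s)\leq s$, and the claim follows from \eqref{eq:bad}.

\noindent\textbf{Case 2.} If $s<s_*$, then \eqref{eq:easy} gives $\pi^2/\lambda_H<s<s_*$. By the convexity of $T$ and Lemma \ref{lem:19},
\[
\mu(s)T(s)<\lambda_HT(s)\leq\max\Big\{\frac{\pi^2}{4}+\frac{\lambda_H^2}{\pi^2},\ \lambda_Hs_*\Big\}<4\pi^2 .
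\]

This proves the claim. By induction, $\mu(T^n(s))\leq\mu(s)$ for all $n$. The map $T$ takes its values in $[1,\infty)$, satisfies $|T'|\leq3/4$ on that interval, and fixes $s_*$. Hence $T^n(s)\to s_*$. The continuity of $\mu$ now yields $\mu(s_*)\leq\mu(s)<\lambda_H$, which contradicts Lemma \ref{lem:hex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Let $E\subset C_c^\infty(\Omega)$ have dimension $k$, and let $\kappa$ be the largest Rayleigh quotient on $E$. Choose $M$ such that all functions in $E$ are supported in $(-M,M)^2$. For $N\geq2$, let $E_N$ be the space of the functions
\[
u(x,y)=\sum_{n=0}^{N-1}u_n(x-2Mn,\,y-nL),\qquad u_0,\dots,u_{N-1}\in E .
\]
The terms of the sum have disjoint supports. Thus $\dim E_N=Nk$, and $\int|\nabla u|^2\leq\kappa\int u^2$ on $E_N$. By \eqref{eq:sections}, almost every horizontal section of $\{u\neq0\}$ has measure at most $\ell$.

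All these functions are supported in $\R\times(-M,M+NL)$. Divide this strip into $Nk-1$ slabs of height
\[
t_N=\frac{NL+2M}{Nk-1}.
\]
Since $\dim E_N>Nk-1$, some $u\in E_N\setminus\{0\}$ has integral zero on every slab. We apply Lemma \ref{lem:slab} on each slab, add the inequalities, and use Proposition \ref{prop:sharp}:
\[
\kappa\geq\frac{\mu(\ell/t_N)}{\ell\,t_N}\geq\min\Big\{\frac{\lambda_H}{\ell\,t_N},\ \frac{4\pi^2}{\ell^2}\Big\}.
\]
As $N\to\infty$ we have $t_N\to L/k$, and the theorem follows from \eqref{eq:minmax}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

For the rigidity statement we need a symmetry property of the extremal sets in Theorem \ref{thm:sections}. The method of proof, which combines polarization with the maximum principle, is standard; see for instance \cite{BWW}.

\begin{lemma}\label{lem:sym}
Let $\omega$ be a connected open set satisfying \eqref{eq:sections} with $\ell L=1$ and $\lambda_H\ell^2\leq4\pi^2$. Suppose that $\lambda_1(\omega)=\lambda_H$, and let $u$ be a positive first eigenfunction, extended by zero. Then $u=u\circ\sigma$ a.e., where $\sigma$ is the reflection in some vertical line that meets $\omega$.
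\end{lemma}

\begin{proof}
For a.e.\ $y$, the function $u(\cdot,y)$ belongs to $H^1_0(\omega_y)$, and the components of $\omega_y$ are bounded intervals. By Rolle's theorem there is a point $z\in\omega$ with $u_x(z)=0$. Let $\sigma$ be the reflection in the vertical line through $z$, and let $\Pi$ be the open half-plane to its left. Define
\[
\omega^\sigma=\big((\omega\cup\sigma\omega)\cap\Pi\big)\cup(\omega\cap\sigma\omega),\qquad
u^\sigma=\begin{cases}\max(u,u\circ\sigma)&\text{in }\Pi,\\ \min(u,u\circ\sigma)&\text{elsewhere.}\end{cases}
\]
Then $u^\sigma\in H^1_0(\omega^\sigma)$, and it has the same Rayleigh quotient as $u$, see \cite{BS}. The sections of $\omega^\sigma$ and of $\omega$ have the same measure, so $\lambda_1(\omega^\sigma)\geq\lambda_H$ by Theorem \ref{thm:sections}. It follows that $u^\sigma$ is a first eigenfunction of $\omega^\sigma$.

Take a disk $B\subset\omega$ centered at $z$. In $B\cap\Pi$, the function
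\[
w=u^\sigma-u^\sigma\circ\sigma=|u-u\circ\sigma|
\]
satisfies $-\Delta w=\lambda_Hw\geq0$. It vanishes at $z$ together with its gradient, because $u_x(z)=0$. By Hopf's lemma, $w\equiv0$ there.

By analyticity, $u=u\circ\sigma$ on the component $G$ of $\omega\cap\sigma\omega$ that contains $z$. Hence $u\mathbf 1_G=\min(u,u\circ\sigma)\mathbf 1_G$ belongs to $H^1_0(G)$. It solves the eigenvalue equation in $G$, so its Rayleigh quotient is $\lambda_H$. Since $\lambda_1(\omega)$ is simple, $u\mathbf 1_G=u$ a.e. As $\sigma G=G$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=A(\Lambda)$, $\ell=\ell(\Lambda)$ and $\Omega=\bigcup_i\omega_i$. The spectrum of $\Omega$ is the union of the spectra of the cells, so
\[
\max_i\lambda_{k_i}(\omega_i)\geq\lambda_k(\Omega).
\]

\smallskip
\noindent\emph{Short period.} A shortest vector of $\Lambda$ is primitive. After a rotation, \eqref{eq:pack} shows that $\Omega$ satisfies \eqref{eq:sections} with $\ell L=A$. Under \eqref{eq:short}, the minimum in Theorem \ref{thm:sections} equals $k\lambda_H/A$. This proves \eqref{eq:main}.

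To obtain equality, let $\gamma_1,\gamma_2$ be a basis of shortest vectors of the lattice whose Voronoi cell is $H$, and let $\Lambda$ be generated by $\gamma_1$ and $k\gamma_2$. Then $A=k$ and $\ell^2=s_*<4\pi^2/\lambda_H$. Distribute the hexagons $H+n\gamma_2$, $0\leq n<k$, among the cells, giving $k_i$ of them to $\omega_i$. Then $\lambda_{k_i}(\omega_i)=\lambda_H$ for every $i$.

\smallskip
\noindent\emph{One or two cells.} Every planar lattice satisfies $\ell^2\leq2A/\sqrt3$, so \eqref{eq:short} always holds for $k=1$.

Let $k=2$, and suppose that \eqref{eq:short} fails. The set $\Omega$ embeds in the torus $\R^2/\Lambda$. Therefore $\lambda_2(\Omega)$ is at least the first nonzero eigenvalue of the torus. The shortest vector of the dual lattice has length $\ell/A$. By Lemma \ref{lem:19},
\[
\lambda_2(\Omega)\geq\frac{4\pi^2\ell^2}{A^2}>\frac{8\pi^4}{\lambda_HA}>\frac{2\lambda_H}{A}.
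\]

\smallskip
\noindent\emph{Rigidity.} Normalize $A=1$ and let $\omega=\omega_1$ satisfy $\lambda_1(\omega)=\lambda_H$. We may replace $\omega$ by a component with the same first eigenvalue: we shall see that this component has measure $1$, so there are no others. Let $u$ be a positive first eigenfunction with $\int u^2=1$, extended by zero.

A reduced basis of $\Lambda$ gives primitive vectors $\gamma_1,\gamma_2,\gamma_3$ with sum zero, which form a triangle of area $1/2$ with no obtuse angle. If $\alpha_i$ is the angle opposite to $\gamma_i$, the cotangent identities for this triangle read
\[
|\xi|^2=\sum_{i=1}^3\cot\alpha_i\,(\gamma_i\cdot\xi)^2\quad(\xi\in\R^2),\qquad\sum_{i=1}^3\cot\alpha_i=\frac12\sum_{i=1}^3|\gamma_i|^2 .
\]
The set $\omega$ contains no segment $[z,z+\gamma_i]$, so $\int(\gamma_i\cdot\nabla u)^2\geq\pi^2$. It follows that
\[
\sum_{i=1}^3|\gamma_i|^2\leq\frac{2\lambda_H}{\pi^2}<4 .
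\]
On the other hand, $|\gamma_i|^2+|\gamma_j|^2\geq2|\det(\gamma_i,\gamma_j)|=2$ for $i\neq j$. Hence $|\gamma_i|^2<2<4\pi^2/\lambda_H$ for each $i$, and the triangle is acute.

By \eqref{eq:pack} and Lemma \ref{lem:sym}, $u$ is invariant under three reflections $\sigma_i$, where the axis of $\sigma_i$ is perpendicular to $\gamma_i$ and meets $\omega$. The three axes have a common point. Otherwise $(\sigma_1\sigma_2\sigma_3)^2$ would be a nontrivial translation, and this cannot preserve $u\in L^2(\R^2)$. We take the common point as the origin.

The reflection in the line $\{2z\cdot\gamma_i=\pm|\gamma_i|^2\}$ is $z\mapsto\sigma_iz\pm\gamma_i$. It maps $\omega$ onto $\omega\pm\gamma_i$, up to a null set. Since $\omega$ is open and disjoint from $\omega\pm\gamma_i$, it cannot meet that line. As $\omega$ is connected and meets each axis,
\[
\omega\subset V:=\big\{z:\ 2|z\cdot\gamma_i|<|\gamma_i|^2,\ i=1,2,3\big\}.
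\]
The hexagon $V$ is the Voronoi cell of $\Lambda$, so $\lambda_1(V)\geq\lambda_H$ by what we have already proved. Hence $u$ is a first eigenfunction of $V$, and $|V\setminus\omega|=0$. In particular $V$ is invariant under each $\sigma_i$.

The points $\pm\gamma_i/2$ are the feet of the perpendiculars from the origin to the sides of $V$. Thus $\sigma_1$ permutes the vectors $\pm\gamma_2,\pm\gamma_3$. Since $\gamma_2$ is neither parallel nor perpendicular to $\gamma_1$, we must have $\sigma_1\gamma_2=\pm\gamma_3$, and so $|\gamma_2|=|\gamma_3|$. In the same way $|\gamma_1|=|\gamma_3|$. Therefore $\Lambda$ is hexagonal and $V$ is a regular hexagon.
\end{proof}

\end{document}
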